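\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Even Vertices of Pseudoline Arrangements\\ and the Orchard Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The orchard problem asks for the largest number of triple points in an arrangement of $n$ lines.
It is solved for very large $n$, but it remains open for pseudolines, where the best upper bound for even $n$ has been the parity count $n(n-2)/6$.
We show that an arrangement of an even number $n$ of pseudolines with $t$ vertices of even multiplicity has at most $t(t-1)+n$ faces.
The inequality holds in a refined form, which the B\"or\"oczky arrangements attain for every even $n\geq 6$.
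It follows that the number of triple points is at most $\frac{n^2}{6}-\bigl(\frac16+\frac{1}{3\sqrt3}\bigr)n+\frac16$.
Equivalently, an arrangement with only double and triple points has at least $n/\sqrt3-1/2$ double points, in place of $n/2$.
The resulting bound improves on the parity count for every even $n\geq18$, and its exact form is tight for $n=6,8,12,16$.
We also extend the bound to arrangements with vertices of higher multiplicity.
\end{abstract}

\section{Introduction}
An \emph{arrangement of pseudolines} is a finite family of non-contractible simple closed curves in the real projective plane, any two of which meet in exactly one point, where they cross.
A point on exactly $k\geq2$ of the curves is a \emph{vertex of multiplicity $k$}, and $t_k$ denotes the number of such vertices.
Vertices of multiplicity two are \emph{ordinary}, and those of multiplicity three are \emph{triple points}.
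The \emph{orchard problem} asks for the maximum of $t_3$ over all arrangements of $n$ lines, or of $n$ pseudolines.
For lines it is dual to planting $n$ trees so as to form as many rows of three as possible.

The problem goes back to Sylvester, and Burr, Gr\"unbaum and Sloane~\cite{BGS} studied both versions systematically.
Subgroups of cubic curves give $\lfloor n(n-3)/6\rfloor+1$ triple points, and better sporadic examples exist, such as $16$ lines with $37$ triple points.
The general upper bounds count the $\binom n2-3t_3$ pairs of curves that do not meet at a triple point.
In the cubic examples there are $n-O(1)$ such pairs.
The bounds on ordinary vertices by Kelly and Moser~\cite{KM}, Kelly and Rottenberg~\cite{KR}, and Csima and Sawyer~\cite{CS} guarantee $3n/7$ of them, and $6n/13$ for $n>7$.
When $n$ is even, a parity argument does better: every curve belongs to such a pair, so there are at least $n/2$ of them, and
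\begin{equation}\label{eq:parity}
t_3\leq n(n-2)/6.
\end{equation}

Green and Tao~\cite{GT} proved that the cubic examples are optimal for straight lines once $n$ exceeds a very large constant.
Their proof rests on the Cayley--Bacharach theorem, which has no counterpart for pseudolines; see the discussion by Lund, Purdy and Smith~\cite{LPS}.
To our knowledge, Eq.~(\ref{eq:parity}) is still the best general bound for an even number of pseudolines, and also for an even number of lines below the Green--Tao threshold.

In this paper we improve the linear term of Eq.~(\ref{eq:parity}).
Call a vertex \emph{even} if its multiplicity is even.
We prove that, for even $n$, an arrangement with $t$ even vertices has at most $t(t-1)+n$ faces.
An arrangement with only double and triple points has about $n^2/3$ faces, so it must have about $n/\sqrt3=0.577\ldots n$ ordinary vertices or more.
This does not settle the orchard problem for pseudolines, since the known constructions have the constant $1$ in place of $1/\sqrt3$.
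The inequality for the number of faces, however, is sharp in the refined form that we prove.

The proof sweeps the arrangement and records whether each pseudoline is at an even or an odd level.
This is the classical two-coloring of the faces, read along a wiring diagram~\cite{Goodman}.
The parity changes only at even vertices.
Hence a certain sum over all pairs of pseudolines can be rewritten as a sum of bounded terms over pairs of even vertices.
The rewriting is in the spirit of Viro's formulas~\cite{Viro}, which integrate the square of a winding number with respect to the Euler characteristic, but our argument is elementary and does not use them.

Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:even} derives two identities for the even vertices, and Section~\ref{sec:faces} turns them into the bound on the number of faces.
We apply this bound to triple points in Section~\ref{sec:orchard} and to higher multiplicities in Section~\ref{sec:higher}.
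Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}
Let $\mathcal A$ be an arrangement of $n\geq2$ pseudolines, where \emph{$n$ is even throughout}.
Let $f$ be its number of faces.
The arrangement has $\sum_k t_k$ vertices and $\sum_k kt_k$ edges.
Euler's formula for the projective plane and a count of the pairs of pseudolines give
\begin{equation}\label{eq:euler}
f=1+\sum_{k}(k-1)t_k,\qquad \sum_k\binom k2t_k=\binom n2 .
\end{equation}
Let $\mathcal E$ be the set of even vertices, let $t=|\mathcal E|$, and let $r_a$ be the number of even vertices on the pseudoline $a$.

\begin{lemma}\label{lem:odd}
For every $a\in\mathcal A$, the number $r_a$ is odd.
\end{lemma}
\begin{proof}
At a vertex of multiplicity $k$, the pseudoline $a$ meets $k-1$ others.
These numbers add up to $n-1$, which is odd.
\end{proof}

Every arrangement is isomorphic to a \emph{wiring diagram}~\cite{Goodman}; see also~\cite[Chapter~6]{OM}.
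That is, we may assume that the pseudolines, called \emph{wires}, are graphs of continuous functions $\mathbb R\to\mathbb R$, that any two wires cross exactly once, and that no two vertices have the same abscissa.
We write $x_z$ for the abscissa of a point $z$, and $x_{ab}$ for the abscissa at which the wires $a$ and $b$ cross.
We set $\sgn 0=0$.

On a vertical line that contains no vertex, number the wires $1,\ldots,n$ from top to bottom.
The number given to a wire is its \emph{level}.
Just to the left of a vertex of multiplicity $k$, the wires through it occupy consecutive levels $p,\ldots,p+k-1$, and the vertex reverses their order.
The levels of all other wires are unchanged.

\begin{definition}
If $x$ is not the abscissa of a vertex, the \emph{sign} $\varepsilon_a(x)$ of a wire $a$ is $+1$ if its level at $x$ is even and $-1$ if it is odd.
At the abscissa of a vertex, $\varepsilon_a(x)$ is the average of the two one-sided limits.
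\end{definition}

At a vertex of multiplicity $k$, the wire at level $p+i$ moves to level $p+k-1-i$, a change of $k-1-2i$.
Thus $\varepsilon_a$ changes exactly at the even vertices on $a$, and it vanishes at their abscissas.

For $v\in\mathcal E$ and a wire $a$ through $v$, let $u_v(a)$ be the sign of $a$ just to the left of $v$.
Let $e(v)=(-1)^p$, where $p$ is the topmost level involved at $v$.
On either side of $v$, the signs of its wires from top to bottom are $e(v),-e(v),\ldots,e(v),-e(v)$.
In particular,
\begin{equation}\label{eq:zero}
\sum_{a\ni v}u_v(a)=0 .
\end{equation}

\section{Even Vertices}\label{sec:even}
In this section we express the signs through the even vertices and obtain two identities, one linear and one quadratic.
The assumption that $n$ is even enters through the following lemma.

\begin{lemma}\label{lem:expand}
For every wire $a$ and every $x\in\mathbb R$,
\[
\varepsilon_a(x)=\sum_{v\in\mathcal E,\ v\in a}u_v(a)\sgn(x_v-x).
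\]
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_r$ be the even vertices on $a$ from left to right.
The numbers $u_{v_i}(a)$ alternate, and $r$ is odd by Lemma~\ref{lem:odd}.
To the left of $v_1$, both sides therefore equal $u_{v_1}(a)$.
At $x_{v_i}$, both sides jump by $-2u_{v_i}(a)$ and take the average of their one-sided limits.
Elsewhere both sides are locally constant.
\end{proof}

For a wire $a$ and a point $z$, let $h_a(z)$ be $1$, $\frac12$ or $0$ according to whether $a$ passes above, through or below $z$.

\begin{definition}
Let $v,w\in\mathcal E$ be distinct.
If $v$ and $w$ lie on a common wire, set $I(v,w)=\frac12$.
Otherwise, set $I(v,w)=1$ if an odd number of the wires through $v$ pass above $w$, and $I(v,w)=0$ if an even number do.
\end{definition}

\begin{lemma}\label{lem:wedge}
For distinct $v,w\in\mathcal E$,
\[
\sgn(x_v-x_w)\sum_{a\ni v}u_v(a)\,h_a(w)=e(v)\,I(v,w).
\]
\end{lemma}
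\begin{proof}
The wires through $v$ meet only at $v$.
Their vertical order at $x_w$ is thus the same as their order next to $v$, on the side of $w$.
The sign of such a wire $a$ next to $v$ on that side is $\sgn(x_v-x_w)u_v(a)$.
Read from top to bottom at $x_w$, these numbers are $e(v),-e(v),e(v),\ldots$

Suppose that $j$ of the wires pass strictly above $w$.
They contribute $e(v)$ if $j$ is odd and $0$ if $j$ is even.
If the next wire passes through $w$, it contributes a further $(-1)^je(v)/2$, and the total is $e(v)/2$ for both parities of $j$.
\end{proof}

\begin{lemma}\label{lem:linear}
For every $w\in\mathcal E$,
\[
\sum_{v\in\mathcal E\setminus\{w\}}e(v)\,I(v,w)=
\begin{cases}
\phantom{-}0&\text{if }e(w)=-1,\\
-1&\text{if }e(w)=+1.
\end{cases}
\]
\end{lemma}
\begin{proof}
We evaluate $\sum_a\varepsilon_a(x_w)h_a(w)$ in two ways.
Expand $\varepsilon_a(x_w)$ by Lemma~\ref{lem:expand} and collect the terms of each even vertex $v$.
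The terms with $v=w$ vanish, and Lemma~\ref{lem:wedge} turns the rest into the left-hand side.

On the other hand, the wires through $w$ have sign $0$ at $x_w$, and the wires below $w$ have $h_a(w)=0$.
The wires above $w$ occupy the levels $1,\ldots,p-1$, where $e(w)=(-1)^p$.
The sum is therefore $\sum_{i=1}^{p-1}(-1)^i$, which is the right-hand side.
\end{proof}

The second identity recovers the contribution of the \emph{odd} vertices to Eq.~(\ref{eq:euler}) from the relative position of the even ones.
Let
\[
D=\sum_{k\text{ odd}}(k-1)t_k,\qquad J(v,w)=I(v,w)\,I(w,v).
\]

\begin{lemma}\label{lem:quadratic}
With the sum taken over ordered pairs of distinct even vertices,
\[
D=-4\sum_{v\neq w}e(v)\,e(w)\,J(v,w).
\]
\end{lemma}
\begin{proof}
Consider the sum over ordered pairs of distinct wires
\[
T=\sum_{a\neq b}\varepsilon_a(x_{ab})\,\varepsilon_b(x_{ab}).
\]
Pairs that cross at an even vertex contribute $0$.
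At a vertex of odd multiplicity $k$, the $k$ signs alternate and so add up to $\pm1$.
The pairs that cross there contribute $(\pm1)^2-k=1-k$.
Hence $T=-D$.

We now expand both factors by Lemma~\ref{lem:expand}.
Put $s_a(z)=2h_a(z)-1$, so that $s_a(z)$ is $+1$, $0$ or $-1$ when $a$ passes above, through or below $z$.
Fix $a\neq b$, and let $\omega=+1$ if $b$ is above $a$ to the left of their crossing and $\omega=-1$ otherwise.
For points $v\in a$ and $w\in b$,
\[
s_b(v)=\omega\sgn(x_{ab}-x_v),\qquad s_a(w)=-\omega\sgn(x_{ab}-x_w).
\]
Therefore $\sgn(x_v-x_{ab})\sgn(x_w-x_{ab})=-s_b(v)s_a(w)$, and
\[
D=-T=\sum_{a\neq b}\ \sum_{\substack{v\in\mathcal E\\ v\in a}}\ \sum_{\substack{w\in\mathcal E\\ w\in b}}u_v(a)\,u_w(b)\,s_a(w)\,s_b(v).
\]
We may include the terms with $a=b$, since they have $s_a(w)=0$.
Changing the order of summation gives
\begin{equation}\label{eq:trace}
D=\sum_{v,w\in\mathcal E}M(v,w)\,M(w,v),\qquad\text{where}\quad M(v,w)=\sum_{a\ni v}u_v(a)\,s_a(w).
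\end{equation}
Clearly $M(v,v)=0$.
For $v\neq w$, Eq.~(\ref{eq:zero}) and Lemma~\ref{lem:wedge} give
\[
M(v,w)=2\sum_{a\ni v}u_v(a)\,h_a(w)=2\sgn(x_v-x_w)\,e(v)\,I(v,w).
\]
Substituting this into Eq.~(\ref{eq:trace}) proves the lemma.
\end{proof}

\section{The Number of Faces}\label{sec:faces}
In Lemma~\ref{lem:quadratic}, only pairs with $e(v)\neq e(w)$ contribute positively.
We use Lemma~\ref{lem:linear} to offset them by pairs with $e(v)=e(w)$.
Let
\[
P=\{v\in\mathcal E: e(v)=+1\},\quad N=\{v\in\mathcal E:e(v)=-1\},\quad C=\sum_{a\in\mathcal A}\binom{r_a}{2}.
\]
Two vertices share at most one wire, so $C$ is the number of unordered pairs of even vertices that share a wire.

\begin{lemma}\label{lem:main}
$D+2C\leq t^2-1$.
\end{lemma}
\begin{proof}
For distinct $v,w\in\mathcal E$, let $c(v,w)=1$ if they share a wire and $c(v,w)=0$ otherwise.
In the first case $I(v,w)=I(w,v)=\frac12$, and in the second both values lie in $\{0,1\}$.
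In either case,
\begin{align}
J(v,w)&\leq I(v,w)-\tfrac14c(v,w),\label{eq:j1}\\
J(v,w)&\geq I(v,w)+I(w,v)-1+\tfrac14c(v,w),\label{eq:j2}\\
J(v,w)&\geq \tfrac14c(v,w).\label{eq:j3}
\end{align}

Let $A$ be one of the classes $P,N$, and let $B$ be the other.
Write $C=C_{AA}+C_{AB}+C_{BB}$ according to the classes of the two vertices.
Below, sums over a single class run over ordered pairs of distinct vertices.
By Lemma~\ref{lem:quadratic},
\[
D=8\sum_{v\in B,\,w\in A}J(v,w)-4\sum_{v,w\in A}J(v,w)-4\sum_{v,w\in B}J(v,w).
\]
Put $R=\sum_{v,w\in A}I(v,w)$.
Summing Lemma~\ref{lem:linear} over $w\in A$ gives
\[
\sum_{v\in B,\,w\in A}I(v,w)=R+\delta,\qquad\text{where}\quad
\delta=\begin{cases}0&\text{if }A=N,\\ |P|&\text{if }A=P.\end{cases}
\]
We apply Eqs.~(\ref{eq:j1}), (\ref{eq:j2}) and (\ref{eq:j3}) to the three sums, in this order, and obtain
\begin{align*}
D&\leq 8\bigl(R+\delta-\tfrac14C_{AB}\bigr)-4\bigl(2R-|A|(|A|-1)+\tfrac12C_{AA}\bigr)-2C_{BB}\\
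&=4|A|(|A|-1)+8\delta-2C.
\end{align*}
The two choices of $A$ yield
\[
D+2C\leq(2|N|-1)^2-1\qquad\text{and}\qquad D+2C\leq(2|P|+1)^2-1.
\]
The numbers $2|N|-1$ and $2|P|+1$ add up to $2t$, so the smaller one lies between $-1$ and $t$.
Since $t\geq1$ by Lemma~\ref{lem:odd}, its square is at most $t^2$.
\end{proof}

Together with Euler's formula, Lemma~\ref{lem:main} gives our main result.

\begin{theorem}\label{thm:faces}
Let $\mathcal A$ be an arrangement of an even number $n$ of pseudolines, with $f$ faces and $t$ even vertices, of which $r_a$ lie on the pseudoline $a$.
Then
\[
f\leq t(t-1)+n-\sum_{a\in\mathcal A}(r_a-1)^2.
\]
Equality can be attained for every even $n\geq6$.
\end{theorem}
\begin{proof}
Counting incidences gives $\sum_{k\text{ even}}(k-1)t_k=\sum_ar_a-t$.
By Eq.~(\ref{eq:euler}) and Lemma~\ref{lem:main},
\[
f=1+D+\sum_ar_a-t\leq t^2-t+\sum_a\bigl(r_a-r_a(r_a-1)\bigr),
\]
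and $r_a-r_a(r_a-1)=1-(r_a-1)^2$.

For equality, let $n=2m$ with $m\geq3$.
Take the $m$ lines spanned by the sides of a regular $m$-gon, together with its $m$ axes of symmetry.
This is the dual of the B\"or\"oczky configuration~\cite{CM}.
Any two sides meet on an axis, possibly at infinity.
The vertices are these $\binom m2$ triple points, the $m$ midpoints of the sides, which are ordinary, and the center, which has multiplicity $m$.
By Eq.~(\ref{eq:euler}), $f=m^2+m$.

If $m$ is odd, then $t=m$ and $r_a=1$ for every line, so the bound is $m(m-1)+2m=m^2+m$.
If $m$ is even, then $t=m+1$.
The $m/2$ axes through midpoints have $r_a=3$ and all other lines have $r_a=1$, so the bound is $(m+1)m+2m-2m=m^2+m$.
\end{proof}

\section{Triple Points}\label{sec:orchard}
We first treat arrangements with no vertex of multiplicity above three, in which the even vertices are exactly the ordinary ones.
For $n\geq6$, define
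\[
\tau(n)=\frac{8+\sqrt{3(n-5)^2-2}}{3}.
\]
The difference $\tau(n)-n/\sqrt3$ increases with $n$, and $\tau(6)=3$.
Hence $\tau(n)>n/\sqrt3-\frac12$.

\begin{lemma}\label{lem:ordinary}
Let $n\geq6$ be even.
An arrangement of $n$ pseudolines with only ordinary vertices and triple points has at least $\tau(n)$ ordinary vertices.
\end{lemma}
\begin{proof}
Here $t=t_2$ and $t+3t_3=\binom n2$, so Eq.~(\ref{eq:euler}) gives $3f=3+n(n-1)+t$.
By Lemma~\ref{lem:odd}, each $r_a-1$ is a non-negative even integer.
Since $\sum_ar_a=2t$, we get $t\geq n/2\geq3$ and
\[
\sum_a(r_a-1)^2\geq2\sum_a(r_a-1)=4t-2n.
\]
Theorem~\ref{thm:faces} now gives
\[
3+n(n-1)+t\leq3t(t-1)+3n-3(4t-2n).
\]
This is $3t^2-16t\geq n^2-10n+3$, or equivalently $(3t-8)^2\geq3(n-5)^2-2$.
As $3t-8>0$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:orchard}
For even $n\geq6$, every arrangement of $n$ pseudolines satisfies
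\[
t_3\leq\frac13\left(\binom n2-\tau(n)\right)<\frac{n^2}{6}-\left(\frac16+\frac1{3\sqrt3}\right)n+\frac16.
\]
The same bound holds for the number of lines that contain exactly three points of an $n$-point set in the plane.
\end{theorem}
\begin{proof}
In a wiring diagram, a vertex of multiplicity $k\geq4$ reverses a block of $k$ wires.
Replace each such vertex by $\binom k2$ successive crossings of adjacent wires that produce the same reversal.
The result is an arrangement with the same triple points, in which the remaining $\binom n2-3t_3$ pairs of wires cross at ordinary vertices.
Lemma~\ref{lem:ordinary} gives $\binom n2-3t_3\geq\tau(n)$.
The statement on points follows by projective duality.
\end{proof}

Table~\ref{tab} compares the bounds.
For $n\geq22$ we have $\tau(n)>n/2+1$, while $\lfloor n(n-2)/6\rfloor\geq n(n-2)/6-\frac13$ for even $n$.
With the entries for $n=18$ and $n=20$, this shows that Theorem~\ref{thm:orchard} is strictly stronger than Eq.~(\ref{eq:parity}) for every even $n\geq18$.
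It also recovers the known optimal values for $n=6,8,12,16$.
For the sporadic arrangement of $16$ lines it holds with equality before rounding, since $\tau(16)=9$.

\begin{table}[h]
\centering
\begin{tabular}{l|rrrrrrrrrr}
$n$&6&8&12&16&18&20&22&24&50&100\\\hline
Eq.~(\ref{eq:parity})&4&8&20&37&48&60&73&88&400&1633\\
Theorem~\ref{thm:orchard}&4&7&19&37&47&59&72&87&398&1630\\
Lines of~\cite{BGS}&4&7&19&37&46&57&70&85&392&1617
\end{tabular}
\caption{Two upper bounds on the number of triple points, and constructions with straight lines.}
\label{tab}
\end{table}

\section{Extending to Higher Multiplicities}\label{sec:higher}
The constant $1/\sqrt3$ persists for the even vertices of any arrangement whose multiplicities are all $o(n)$.
We use Melchior's inequality~\cite{Melchior}, a consequence of Euler's formula that also holds for pseudolines~\cite{Grunbaum}: if the pseudolines are not all concurrent, then
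\begin{equation}\label{eq:melchior}
t_2\geq3+\sum_{k\geq4}(k-3)t_k.
\end{equation}

\begin{theorem}\label{thm:higher}
Let $n$ be even, and consider an arrangement of $n$ pseudolines in which every vertex has multiplicity at most $m<n$.
Then
\[
t_2+t_4+t_6+\cdots\geq\frac{n-3}{\sqrt3}-\frac m6.
\]
\end{theorem}
\begin{proof}
Since $3(k-1)=k(k-1)-(k-1)(k-3)$, Eqs.~(\ref{eq:euler}) and~(\ref{eq:melchior}) give
\[
3(f-1)=n(n-1)+t_2-\sum_{k\geq4}(k-1)(k-3)t_k\geq n(n-1)-(m-2)t_2\geq n(n-1)-mt.
\]
By Theorem~\ref{thm:faces}, $3f\leq3t^2+3n$.
Therefore
\[
3\left(t+\frac m6\right)^2\geq3t^2+mt\geq(n-1)(n-3)\geq(n-3)^2.\qedhere
\]
\end{proof}

\begin{corollary}
Let $n$ be even.
An arrangement of $n$ pseudolines with maximum multiplicity $o(n)$ and with $o(n)$ even vertices of multiplicity at least four has at least $(1/\sqrt3-o(1))n$ ordinary vertices.
\end{corollary}

The condition on the maximum multiplicity cannot be dropped.
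The B\"or\"oczky arrangement has only $n/2$ ordinary vertices, and a single vertex of multiplicity above three.

\section{Concluding Remarks}\label{sec:concl}
We proved a sharp inequality between the faces and the even vertices of an arrangement of an even number of pseudolines.
For the orchard problem, it raises the guaranteed number of pairs that miss all triple points from $n/2$ to $n/\sqrt3-1/2$.
The cubic examples suggest that the truth is $n-o(n)$, and we have not proved this.
Since Theorem~\ref{thm:faces} is tight, closing the gap will need more information about the triple points than the number of faces they create.

The method does not cover odd $n$.
In that case every wire changes sign an even number of times, so its sign is not determined by its even vertices as in Lemma~\ref{lem:expand}.

Finally, Theorem~\ref{thm:higher} counts the vertices of multiplicity four together with the ordinary ones.
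Separating the two would bear on the Dirac--Motzkin conjecture that $t_2\geq\lfloor n/2\rfloor$ unless all the curves are concurrent.
This conjecture is open for pseudolines~\cite{LPS}, and for lines when $n$ is below the Green--Tao threshold~\cite{LS}.

\end{document}
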